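# Automorphy of the Li–Liu–Long family of Scholl representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Long proved that the Galois representations attached to weight 3 cusp forms for an infinite family of noncongruence subgroups $\Gamma_n$ are potentially automorphic. We prove that they are automorphic over $\mathbb Q$ for every $n$, and that they come from Hilbert modular forms of parallel weight 3 over $\mathbb Q(\zeta_n)^+$. Along the way we prove a modularity lifting theorem in weight 3 that allows arbitrary ramification at $p\ge5$.

## 1. Introduction

The universal elliptic curve for $\Gamma^1(5)$ is $y^2+(1-t)xy-ty=x^3-tx^2$. For $n\ge2$, let $\Gamma_n\subset\Gamma^1(5)$ be the subgroup of index $n$ with Hauptmodul $t^{1/n}$. It is noncongruence unless $n=5$. Scholl [Sc] attaches to $S_3(\Gamma_n)$ a representation $\rho_{n,\ell}$ of $G_{\mathbb Q}$ of dimension $2(n-1)$. As in [LLL], we replace it by its semisimplification. Then
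$$\rho_{n,\ell}=\bigoplus_{m\mid n,\ m>1}\rho^{\rm new}_{m,\ell},\qquad \dim\rho^{\rm new}_{m,\ell}=2\varphi(m).$$
Put $K_n=\mathbb Q(\zeta_n)$ and $F_n=K_n\cap\mathbb R$.

### Previous results

Automorphy is classical for $n=5$. It is due to Stienstra–Beukers [SB] for $n=2$, Li–Long–Yang [LLY] for $n=3$, Atkin–Li–Long [ALL] for $n=4$, and Long [Lo] for $n=6$.

Li, Liu and Long [LLL, Theorem C] proved that $\rho_{n,\ell}^{\rm new}$ is induced from a two-dimensional representation of $G_{K_n}$ and is *potentially* automorphic. They obtained automorphy when $n\le6$ or when that two-dimensional representation is potentially reducible. To my knowledge this has remained the best result for the family. Later work on hypergeometric modularity (see [GLRT] and its references) treats particular hypergeometric data using classical modular forms.

### New results

**Theorem 1.** *For every $n\ge3$ there are a cuspidal Hilbert newform $f_n$ of parallel weight 3 over $F_n$ and a finite order character $\psi_n$ of $G_{K_n}$ such that, for every prime $\ell$,*
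$$\rho_{n,\ell}^{\rm new}\cong\operatorname{Ind}_{G_{K_n}}^{G_{\mathbb Q}}\bigl(\rho_{f_n,\ell}|_{G_{K_n}}\otimes\psi_n\bigr).$$
*Consequently, for all $n\ge2$ and all $\ell$, the representations $\rho^{\rm new}_{n,\ell}$ and $\rho_{n,\ell}$ correspond to isobaric automorphic representations of $\mathrm{GL}_{2\varphi(n)}(\mathbb A_{\mathbb Q})$ and $\mathrm{GL}_{2n-2}(\mathbb A_{\mathbb Q})$. Their $L$-functions are entire.*

Remark 4.2 shows that no $n\ge7$ prime to 5 falls under the potentially reducible case of [LLL].

**Theorem 2.** *Let $p\ge5$, let $F$ be totally real, and let $\rho:G_F\to\mathrm{GL}_2(\overline{\mathbb Q}_p)$ be continuous and unramified almost everywhere. Suppose that:*

1. *$\bar\rho$ is modular and $\bar\rho(G_{F(\zeta_p)})$ is adequate;*
2. *$\rho$ is potentially crystalline at all places above $p$, and at each embedding its two Hodge–Tate weights differ by 1 or 2.*

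*Then $\rho$ is modular.*

The case where all differences are 1 is due to Kisin and Gee. The potentially diagonalizable case is in [BGGT, BGG1]. A recent preprint of Dieulefait [Di] treats arbitrary regular weights, assuming $p\ge7$, potential modularity, and non-dihedral projective residual image. Theorem 2 makes none of these three assumptions, and $p=5$ is essential for our application.

We deduce Theorem 2 from a theorem on $\mathrm{GL}_3$ in a preprint of Bartlett, Le Hung and Levin [BLL], stated as (Q4) below. The proof of Theorem 1 for $5\nmid n$ does not need that preprint.

### Method and credits

An automorphism of order 5, known from Rhin and Viola's work on $\zeta(2)$ [RV], shows that the two-dimensional representations are dihedral modulo 5 when $5\nmid n$. This settles that case. When $5\mid n$, these reductions are reducible over $K_n$. We then leave the family and return to it through three congruences in a two-parameter family.

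Chains of congruences between hypergeometric representations go back to Darmon [Da]. Our auxiliary prime plays the role of the good dihedral primes of Khare and Wintenberger [KW]. The proof of Theorem 2 uses Harris's tensor product trick, the Khare–Wintenberger construction of lifts, and the swapping of local components of Calegari, Emerton and Gee [CEG]. Related tools are used in [Di]. The local computation in §5 is modelled on the stable reduction of Fermat curves [CM] and on an argument of Mieda [Mi].

### Conventions

Fix $\overline{\mathbb Q}\subset\mathbb C$ and isomorphisms $\overline{\mathbb Q}_\ell\cong\mathbb C$. Frobenius elements are geometric. The cyclotomic character $\epsilon$ has Hodge–Tate weight $-1$. A bar denotes semisimplified reduction.

We use the terms *polarized*, *totally odd*, *potentially diagonalizable*, and the relation $\sim$ (lying on a common component of a local lifting ring) as in [BGGT]. From now on, *automorphic* means attached to a regular algebraic, polarized, cuspidal representation. In dimension two over a totally real field we say *modular*.

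## 2. The lifting theorem

Throughout this section $p\ge5$.

### 2.1. Quoted results

**(Q1)** ([AC]; [BGGT, Lemmas 2.2.1, 2.2.2, 2.2.4].) Automorphy is invariant under algebraic twists. Let $L'/L$ be a solvable Galois extension of CM or totally real fields.

- If $r$ is polarized and $r|_{G_{L'}}$ is irreducible, then $r$ is automorphic if and only if $r|_{G_{L'}}$ is.
- If $L'/L$ is quadratic and $\operatorname{Ind}_{G_{L'}}^{G_L}s$ is irreducible, regular and polarized, then it is automorphic if and only if $s$ is.

For $p\nmid d$, a finite group $H\subset\mathrm{GL}_d(\overline{\mathbb F}_p)$ is *adequate* if $H^1(H,\overline{\mathbb F}_p)=H^1(H,M_d(\overline{\mathbb F}_p))=0$ and its elements of order prime to $p$ span $M_d(\overline{\mathbb F}_p)$.

**(Q2)** ([BGG1, Proposition A.2.1].) An irreducible finite subgroup of $\mathrm{GL}_2(\overline{\mathbb F}_p)$ is adequate, unless $p=5$ and its projective image is $\mathrm{PSL}_2(\mathbb F_5)$ or $\mathrm{PGL}_2(\mathbb F_5)$.

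Let $L$ be an imaginary CM field with $\zeta_p\notin L$. A *deformation problem* $\mathcal S$ consists of:

- a totally odd polarized residual representation $\bar r$ of $G_L$, with $\bar r(G_{L(\zeta_p)})$ adequate, and an algebraic lift $\mu$ of its multiplier;
- a finite set $S$ of finite places of $L^+$, all split in $L$, containing those above $p$ and those where $\bar r$ or $\mu$ ramifies;
- for each $v\in S$, a place $\tilde v\mid v$ of $L$ and an irreducible component $C_v$ of the geometric generic fibre of the local lifting ring. For $v\mid p$ we use a potentially crystalline lifting ring with regular weights.

Write $R_{\mathcal S}$ for the universal polarized deformation ring, over a sufficiently large coefficient ring.

**(Q3)** The following hold.

- **(a)** $\dim R_{\mathcal S}\ge1$ [BGGT, Proposition 1.5.1].
- **(b)** If one lift of type $\mathcal S$ is automorphic, then all are, and $R_{\mathcal S}$ is finite over $\mathbb Z_p$ ([Th]; [BGGT, Theorems 2.3.1, 2.3.2]).
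- **(c)** Suppose that $\bar r$ has a potentially diagonalizable automorphic lift, and that each $C_v$ with $v\mid p$ contains a potentially diagonalizable point. Then there is an automorphic lift of type $\mathcal S$ [BGG1, Theorem A.4.1].

**(Q4)** ([BLL, Theorem 1.1].) Let $E/\mathbb Q_p$ be finite, with $p\ge5$. Every potentially crystalline representation $G_E\to\mathrm{GL}_3(\overline{\mathbb Q}_p)$ with Hodge–Tate weights $\{0,1,2\}$ at every embedding is potentially diagonalizable.

We also need a standard lemma.

**Lemma 2.1.** *Let $r_1,r_2:\Gamma\to\mathrm{GL}_2(\overline{\mathbb F}_p)$ have finite images. Suppose that $r_1(\Gamma)$ is adequate, $r_2(\Gamma)$ has order prime to $p$, and $r_2|_{\ker r_1}$ is irreducible. Then $(r_1\otimes r_2)(\Gamma)$ is adequate.*

*Proof.* Replace $\Gamma$ by its image under $r_1\times r_2$. Then $\Delta=\ker r_1$ has order prime to $p$, and $\operatorname{End}(r_1\otimes r_2)^\Delta=\operatorname{End}(r_1)$. Inflation–restriction gives the two vanishing statements for $\Gamma$, and hence for its quotient $(r_1\otimes r_2)(\Gamma)$. If $r_1(\gamma)$ has order prime to $p$, so does every element of $\gamma\Delta$. The images of these elements span $r_1(\gamma)\otimes\operatorname{End}(r_2)$. ∎

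### 2.2. Proof of Theorem 2

Since $\bar\rho$ is modular, $\rho$ is totally odd. For each embedding $\tau$, choose an integer $m_\tau$ completing $\mathrm{HT}_\tau(\rho)$ to three consecutive integers. Twisting by a crystalline character and applying (Q4) gives:

$(*)$ *For $v\mid p$, the sum of $\rho|_{G_{F_v}}$ and any potentially crystalline character with weights $m_\tau$ is potentially diagonalizable. The same holds over finite extensions of $F_v$.*

This is our only use of (Q4). Statement $(*)$ is automatic if $\rho|_{G_{F_v}}$ is itself potentially diagonalizable.

**Step 1: auxiliary characters.** Let $E_0/F$ be the field cut out by $\bar\rho$ and $\bar\epsilon$. Choose an imaginary quadratic field $L_0$, split at $p$, such that $L=FL_0\not\subset E_0$. Fix an embedding $L_0\to\mathbb Q_p$. Call the embeddings and $p$-adic places above it *preferred*.

We use the following construction twice. Given a finite Galois extension $E/L$, choose $M=L(\sqrt D)\not\subset E$, where $D$ is a positive integer that is a square in $\mathbb Q_p$. By [BGGT, Lemma A.2.5], there is an algebraic character $\theta$ of $G_M$ with $\theta\theta^c=1$ and with any prescribed Hodge–Tate weights at the preferred embeddings.

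We can arrange that $\operatorname{Ind}_{G_M}^{G_L}\bar\theta$ is irreducible on $G_E$. Take a rational prime other than $p$ that splits completely in $EM$ and at which $\theta$ is unramified. Multiply $\theta$ by $\xi\xi^c$, where $\xi$ is a quadratic character ramified at exactly one place above that prime. The ratio of $\bar\theta$ and its $\operatorname{Gal}(M/L)$-conjugate is then ramified at that place, so it is nontrivial on $G_{EM}$.

First take $E=E_0L$. Prescribe the weight $m_\tau$ or $m_\tau+3$ according to the image of $\sqrt D$ in $\mathbb Q_p$. This gives $M$, $\theta$, and
$$\Theta=\operatorname{Ind}_{G_M}^{G_L}\theta .$$
The representation $\Theta$ is totally odd, polarized, automorphic and potentially diagonalizable.

Next take $E$ to be the field cut out over $L$ by $\bar\rho,\bar\epsilon,\bar\Theta$, and prescribe all weights to be zero. This gives a quadratic extension $L'/L$ and a finite order character $\psi$ of $G_{L'}$ with $\psi\psi^c=1$. Note that $\zeta_p\notin L'$. By Lemma 2.1:

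- $\bar\rho$, $\bar\Theta$ and $\bar\rho\otimes\bar\Theta$ have adequate image on $G_{L'(\zeta_p)}$;
- $\bar\rho\otimes\operatorname{Ind}\bar\psi$ and $\bar\Theta\otimes\operatorname{Ind}\bar\psi$ have adequate image on $G_{L(\zeta_p)}$.

At the preferred places, $\rho\oplus\Theta$ and $\rho\otimes\Theta$ have regular weights. By $(*)$, the sum $\rho\oplus\Theta$ is potentially diagonalizable there.

**Step 2: base change.** Let $\tilde E/F$ be a finite Galois extension containing $ML'(\zeta_p)$ and trivializing $\bar\rho,\bar\theta,\bar\psi$. Let $S$ contain the places above $p$ and those where any of our fields or representations ramifies. By [CHT, Lemma 4.1.2] and (Q1), we may replace $F$ by a solvable totally real extension, linearly disjoint from $\tilde E$, so that all places of $S$ split completely in $\tilde E$.

The properties in Step 1 persist. Now $\bar\rho$ and $\bar\Theta$ are trivial at all places above $S$. For $v\in S$, choose a place $\tilde v$ of $L$, preferred if $v\mid p$. Let $v_1,v_2$ be the places of $L'$ above $\tilde v$.

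A modular residual representation that is adequate on $G_{F(\zeta_p)}$ and reducible at all places above $p$ has an ordinary modular lift [BGG2, Theorem 2.1.2]. This applies to $\bar\rho$. Moving the lift to higher weight in its Hida family makes it potentially crystalline, hence potentially diagonalizable [BGGT, Lemma 1.4.3]. Thus both $\bar\rho|_{G_{L'}}$ and $\bar\Theta|_{G_{L'}}$ have potentially diagonalizable automorphic lifts.

**Step 3: mixed lifts.** Let $s$ be one of $\rho|_{G_L}$ and $\Theta$, and let $s^*$ be the other. We claim that $\bar s|_{G_{L'}}$ has an automorphic lift $s_1$, unramified outside $S$ and with the same multiplier as $s$, such that
$$s_1|_{v_1}\sim s|_{\tilde v},\qquad s_1|_{v_2}\sim s^*|_{\tilde v}\qquad(v\in S).$$

Let $\mathcal S$ be a deformation problem over $L'$ whose components contain these local representations. A product of geometrically irreducible components is irreducible. Hence $r\mapsto\operatorname{Ind}_{G_{L'}}^{G_L}(r\otimes\psi)$ takes lifts of type $\mathcal S$ to lifts of type $\mathcal T$, for some deformation problem $\mathcal T$ for $\bar s\otimes\operatorname{Ind}\bar\psi$. For $v\mid p$, the component of $\mathcal T$ contains
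$$(s|_{\tilde v}\otimes\psi|_{v_1})\oplus(s^*|_{\tilde v}\otimes\psi|_{v_2}).$$
Since $\psi$ has finite order, this point is regular and potentially diagonalizable by Step 1.

The trivial representation has diagonal potentially crystalline lifts of any weights. So (Q3c) gives a potentially diagonalizable automorphic lift $s_0$ of $\bar s|_{G_{L'}}$ with the weights and multiplier of $\mathcal S$. Then $\operatorname{Ind}(s_0\otimes\psi)$ is a potentially diagonalizable automorphic lift of $\bar s\otimes\operatorname{Ind}\bar\psi$. By (Q3c) and (Q3b), the ring $R_{\mathcal T}$ is finite over $\mathbb Z_p$, and all lifts of type $\mathcal T$ are automorphic.

The map $R_{\mathcal T}\to R_{\mathcal S}$ given by induction is finite [BGGT, Lemma 1.2.3]. So $R_{\mathcal S}$ is finite over $\mathbb Z_p$, and by (Q3a) it has a $\overline{\mathbb Q}_p$-point $s_1$. Since $\operatorname{Ind}(s_1\otimes\psi)$ is automorphic, so is $s_1$, by (Q1). This proves the claim.

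**Step 4: tensor product.** Step 3 gives automorphic lifts $\rho_1$ and $\Theta_1$. The product $\rho_1\otimes\Theta_1$ is regular, polarized and residually irreducible. It is therefore automorphic, by Ramakrishnan's transfer from $\mathrm{GL}_2\times\mathrm{GL}_2$ to $\mathrm{GL}_4$ and his cuspidality criterion [Ra, Theorem M].

At $v_1$ we have $\rho_1\otimes\Theta_1\sim\rho\otimes\Theta$. At $v_2$ we have $\rho_1\otimes\Theta_1\sim\Theta\otimes\rho\cong\rho\otimes\Theta$. The multipliers agree. By (Q3b), the representation
$$(\rho\otimes\Theta)|_{G_{L'}}=\operatorname{Ind}_{G_{ML'}}^{G_{L'}}(\rho\otimes\theta)$$
is automorphic. By (Q1), $\rho|_{G_{ML'}}$ is automorphic and $\rho$ is modular. ∎

## 3. A two-parameter family

Let $U\subset\mathbb A^2_{\mathbb Z}$ be the locus where $xy(1-x)(1-y)(1-xy)$ is invertible. Put
$$u=\frac{xy(1-y)}{1-xy},\qquad w=x-1,\qquad g=uw.$$
A *pair* means $(a,b)\in(\mathbb Q/\mathbb Z)^2$ with $a\neq0$ and $b\neq0$. Choose $N\ge3$ killing $a$ and $b$, and write $K=K_N$, $F=F_N$.

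For a prime $\mathfrak p\nmid N\ell$ of $K$, let $\xi_{\mathfrak p}$ be the $N$-th power residue character of its residue field $k_{\mathfrak p}$. Let $\mathcal L_{a,b}$ be the Kummer sheaf on $U$ with trace function $\xi_{\mathfrak p}(u^{Na}w^{Nb})$. Define a representation of $G_K$ by
$$\sigma_\ell(a,b)=H^2_c(U_{\overline{\mathbb Q}},\mathcal L_{a,b}).$$
Replacing $N$ by a multiple restricts this representation.

**Lemma 3.1.** *The $\sigma_\ell(a,b)$ form a two-dimensional compatible system, pure of weight 2 and unramified outside $N\ell$. They are de Rham with weights $\{0,2\}$ at every embedding, and crystalline if $\ell\nmid N$. Moreover*
$$\operatorname{tr}\sigma_\ell(a,b)(\mathrm{Frob}_{\mathfrak p})=\sum_{P\in U(k_{\mathfrak p})}\xi_{\mathfrak p}\bigl(u(P)^{Na}w(P)^{Nb}\bigr).\tag{1}$$

*Proof.* Let $X\cong\overline M_{0,5}$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(1,1),(0,\infty),(\infty,0)$. The boundary $X\setminus U$ has normal crossings and ten components. Put $\omega=dx\wedge dy/\bigl(x(1-x)y(1-y)\bigr)$. The orders along the boundary are as follows.

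| components | $u$ | $w$ | $\omega$ |
|---|---|---|---|
| $x=0,\ y=0,\ y=1$ | 1 | 0 | −1 |
| $x=1,\ E_{1,1}$ | 0 | 1 | −1 |
| $xy=1,\ y=\infty,\ E_{0,\infty}$ | −1 | 0 | 0 |
| $x=\infty,\ E_{\infty,0}$ | 0 | −1 | 0 |

So $\mathcal L_{a,b}$ has nontrivial monodromy around every component, and $H^i_c=H^i$. As $U$ is affine, these groups vanish for $i\neq2$. The Euler characteristic of $U$ is 2. This gives the dimension and purity. The trace formula gives (1) and compatibility.

Let $Y$ be the normalization of $X_{\mathbb Z[1/N]}$ in the cover obtained by extracting $N$-th roots of $x,y,1-x,1-y,1-xy$. This is one of Hirzebruch's covering surfaces. It is smooth and projective over $\mathbb Z[1/N]$. Indeed, at every boundary crossing, two units of $U$ form local coordinates. This is clear at $x=y=0$, and $S_5$ permutes the crossings transitively.

The representation $\sigma_\ell(a,b)$ is an eigenspace of the covering group on $H^2(Y_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)$. Hence it is de Rham, and has the stated properties at primes not dividing $N$.

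Lift $a,b$ to $\alpha,\beta\in(0,1)$. By the table, $u^\alpha w^\beta\omega$ has order greater than $-1$ along every boundary component. It therefore defines a holomorphic 2-form on $Y(\mathbb C)$. So the eigenspace of every pair contains a nonzero class of type $(2,0)$. Applying complex conjugation to the opposite pair, it also contains one of type $(0,2)$. The set of pairs is stable under Galois conjugation, so the weights are $\{0,2\}$ at every embedding. ∎

By [LLL, Lemma 5.2 and Theorem 5.3], $\rho^{\rm new}_{n,\ell}$ is induced from a two-dimensional representation of $G_{K_n}$ whose Frobenius traces are
$$\sum_{(x,y)\in U(k_{\mathfrak p})}\xi_{\mathfrak p}\left(\frac{(1-x)(1-y)}{xy(1-xy)}\right).$$
The substitution $(x,y)\mapsto(1/x,1/y)$ turns this rational function into $g$. Hence
$$\rho_{n,\ell}^{\rm new}\cong\operatorname{Ind}_{G_{K_n}}^{G_{\mathbb Q}}\sigma_\ell(1/n,1/n)^{\rm ss}.\tag{2}$$

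**Lemma 3.2.** *Let $\sigma=\sigma_\ell(a,b)$. There is a totally odd representation $\eta=\eta_\ell(a,b)$ of $G_F$ such that $\eta|_{G_K}$ is a finite order twist of $\sigma$. It is irreducible over every finite totally real extension of $F$; in particular $\sigma$ is semisimple. If $\bar\sigma$ is irreducible, then $\bar\sigma$ determines $\bar\eta$ up to twist.*

*Proof.* Let $V,V'\subset H^2(Y_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)$ be the eigenspaces of $(a,b)$ and $(-a,-b)$. Cup product pairs them perfectly, and elements of $G_F\setminus G_K$ exchange them. Let $\gamma\in G_F$ act on a line $l\subset V$ by $l\mapsto\gamma l$ if $\gamma\in G_K$, and by $l\mapsto(\gamma l)^\perp$ otherwise. This defines a homomorphism $G_F\to\mathrm{PGL}(V)$.

By Tate's theorem $H^2(G_F,\mathbb Q/\mathbb Z)=0$, it has a linear lift with determinant of finite order. Let $\eta$ be this lift times $\epsilon^{-1}$. The character $\delta=\epsilon^2\det\sigma$ has Hodge–Tate weights zero, so it has finite order. Hence $\eta|_{G_K}$ is a finite order twist of $\sigma$.

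Let $c\in G_F$ be a complex conjugation. The form $(v,v')\mapsto v\cup cv'$ on $V$ is nondegenerate. It is symmetric, because $c$ acts trivially on $H^4=\overline{\mathbb Q}_\ell(-2)$. So some line is not isotropic, and $c$ moves that line. Thus $\eta(c)$ is a nonscalar involution, and $\det\eta(c)=-1$.

A de Rham character of a totally real field is a finite order twist of some $\epsilon^{-h}$. If such a character occurred in $\eta$, purity would force $h=1$. But 1 is not a Hodge–Tate weight of $\eta$. This proves irreducibility.

Finally, $V'\cong V\otimes\delta^{-1}$. So for $\gamma\in G_F\setminus G_K$ and $h\in G_K$,
$$\eta(\gamma)\,\sigma(\gamma^{-1}h\gamma)\,\eta(\gamma)^{-1}=\delta(h)^{-1}\sigma(h).$$
If $\bar\sigma$ is irreducible, the reduction of this identity determines $\bar\eta(\gamma)$ up to a scalar, by Schur's lemma. ∎

Call the pair $(a,b)$ **modular** if $\eta_\ell(a,b)$ is modular. By construction, $\eta$ is unique up to finite order twist and compatible with enlarging $N$. So by (Q1) the notion does not depend on $N$.

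It does not depend on $\ell$ either. If one $\sigma_\ell$ is reducible, it is a sum of algebraic Hecke characters, so every $\sigma_\ell$ is reducible. Every $\eta_\ell$ is then induced from an algebraic character of $G_K$, and is modular. Otherwise, by (Q1), $\eta_\ell$ is modular exactly when $\sigma_\ell$ is automorphic. This is independent of $\ell$ by (1).

**Proposition 3.3.** *Let $p\ge5$. Let $(a,b)$ and $(a',b')$ be pairs killed by $N$ whose difference has $p$-power order. Suppose that $\sigma_p(a,b)$ is potentially crystalline above $p$, and that $\bar\sigma_p(a,b)$ has adequate image on $G_{K_N(\zeta_p)}$. If $(a',b')$ is modular, then so is $(a,b)$.*

*Proof.* By (1), $\bar\sigma_p(a,b)\cong\bar\sigma_p(a',b')$. By Lemma 3.2, $\bar\eta_p(a,b)$ is a twist of $\bar\eta_p(a',b')$, so it is modular. Adequacy is preserved by twisting and by passing to an overgroup of index at most 2. Apply Theorem 2. ∎

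**Lemma 3.4.** *Suppose that $\sigma(a,b)$ is irreducible on $G_{K_N}$. For a density one set of primes $q$, the representation $\bar\sigma_q(a,b)$ has adequate image on $G_{K_{Nq^j}}$ for all $j\ge1$.*

*Proof.* An irreducible regular compatible system is residually irreducible on $G_{K_N(\zeta_q)}$ for a density one set of primes $q$ [BGGT, Proposition 5.3.2]. In dimension two, irreducibility persists on a normal subgroup with cyclic quotient of odd order. Take $q\ge7$ and apply (Q2). ∎

## 4. Orders prime to 5

**Proposition 4.1.** *Let $a$ have order $n$, where $5\nmid n$ and $n\nmid4$. Then $\sigma(a,a)$ is irreducible on $G_{K_n}$, and $(a,a)$ is modular.*

*Proof.* Take $N=n$. Consider the automorphism of $U$ given by
$$\tau(x,y)=\Bigl(\frac{1-x}{1-xy},\,1-xy\Bigr),\qquad\text{with}\qquad\tau^2(x,y)=\Bigl(\frac{1-y}{1-xy},\,x\Bigr).$$
Substitution shows that $\tau^5=1$ and $g\circ\tau=g$. Over any field, the fixed points of $\tau$ are the points $(z,z)$ with $z^2+z=1$. At such a point $g=-z^5$.

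Orbits of size 5 contribute zero to (1) modulo 5. Hence
$$\operatorname{tr}\bar\sigma_5(a,a)(\mathrm{Frob}_{\mathfrak p})=\sum_{z\in k_{\mathfrak p},\ z^2+z=1}\bar\xi_{\mathfrak p}(-z^5)^{na}.$$
Now put $z=(\sqrt5-1)/2$. Since $\sqrt5\notin K$, this identity says that
$$\bar\sigma_5(a,a)\cong\operatorname{Ind}_{G_{K(\sqrt5)}}^{G_K}\theta,$$
where $\theta$ is the Kummer character of $(-z^5)^{1/n}$, composed with an embedding $\mu_n\to\overline{\mathbb F}_5^\times$.

Let $\kappa$ be the ratio of $\theta$ and its conjugate over $K$. The conjugate of $z$ is $-1/z$, so $\kappa$ is the Kummer character of $(-z^{10})^{1/n}$.

We claim that $\kappa^2$ is nontrivial on $G_{\mathbb Q^{\rm ab}}$. Otherwise $z^{20/n}\in\mathbb Q^{\rm ab}$. Since $n\nmid20$, the positive real number $z^{1/r}$ would lie in $\mathbb Q^{\rm ab}$ for some prime $r$, and so would be totally real. For $r=2$ this is impossible, because $z$ has a negative conjugate. For odd $r$, the polynomial $T^r-z$ is irreducible over $\mathbb Q(\sqrt5)$, because $z$ is a fundamental unit, and it has nonreal roots. This proves the claim. In particular $\bar\sigma_5$ is irreducible.

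Suppose that $\bar\eta_5|_{G_{F(\zeta_5)}}$ were reducible. Then $\kappa|_{G_{K(\zeta_5)}}$ would extend to a character of $G_{F(\zeta_5)}$. But the nontrivial element of $\operatorname{Gal}(K(\zeta_5)/F(\zeta_5))$ fixes $z$ and inverts $\zeta_n$, so it conjugates $\kappa$ to $\kappa^{-1}$. This would give $\kappa^2=1$ on $G_{K(\zeta_5)}$, contrary to the claim.

The image of $\bar\eta_5$ has a normal diagonal subgroup of index dividing 4. It is therefore solvable of order prime to 5, and $\bar\eta_5(G_{F(\zeta_5)})$ is adequate by (Q2). Also, $\bar\eta_5$ lifts to a totally odd Artin representation with solvable image. By Langlands–Tunnell, that representation comes from a Hilbert cusp form of weight one. This form is congruent modulo 5 to an eigenform of higher weight, so $\bar\eta_5$ is modular.

Finally, $\sigma_5$ is crystalline with weights $\{0,2\}$. Theorem 2 shows that $\eta_5$ is modular. ∎

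Here $K$ is unramified at 5, and the weights lie in the Fontaine–Laffaille range. So $\eta_5$ is potentially diagonalizable [BGGT, Lemma 1.4.3], and (Q4) is not needed.

**Remark 4.2.** These representations are not potentially reducible. If they were, regularity and irreducibility would give $\sigma_\ell\cong\sigma_\ell\otimes\chi$ for a nontrivial quadratic character $\chi$ of $G_K$, for one and hence all $\ell$. Taking $\ell\neq5$ shows that $\chi$ is unramified above 5. But $\kappa^2\ne1$, so the only nontrivial self-twist of $\bar\sigma_5$ cuts out $K(\sqrt5)$, which is ramified above 5.

## 5. Primes dividing the order

We need to prove potential crystallinity at primes dividing $N$, and to produce large residual images. Both come from the critical points of
$$h_d=u^dw\qquad(d\ge1).$$
Write $\mathcal L=\mathcal L_{a,b}$. For a point $P\in U(E)$ over a field $E\supset K_N$, the stalk $\mathcal L_P$ is a finite order character of $G_E$.

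**Lemma 5.1.** *Let $p$ be odd. Suppose that the $p$-primary part of $(a,b)$ is $(dc,c)$, where $c$ has order $p^k>1$. Put $h=h_d$, $\pi=\zeta_p-1$ and $\lambda=p^k\pi$.*

*Let $E$ be a finite extension of the completion of $K_N$ at a place $v\mid p$. Let $P\in U(\mathcal O_E)$, and let $A\in M_2(\mathfrak m_E)$ have nonzero determinant. Put $\phi(S,T)=P+(S,T)A$. Suppose that*
$$\frac{h\circ\phi}{h(P)}=1+\lambda H,\qquad H\in\mathcal O_E[[S,T]],\qquad H\equiv\alpha S^e+\beta T^2\pmod{\mathfrak m_E},$$
*where $\alpha,\beta$ are units, $e\ge2$ and $p\nmid e$. Then:*

1. *for $\ell\ne p$, the representation $\sigma_\ell(a,b)|_{G_E}\otimes\mathcal L_P^{-1}$ has a nonzero unramified subrepresentation, pure of weight 2;*
2. *$\sigma_p(a,b)$ is potentially crystalline at $v$.*

*Proof.* (1) Let $B=\phi^{-1}(U)\subset\mathbb A^2_{\mathcal O_E}$. It is smooth over $\mathcal O_E$. Its generic fibre is isomorphic to $U_E$, and its special fibre is all of $\mathbb A^2$. The function $H$ is regular on $B$.

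On the generic fibre put $\mathcal M=\phi^*\mathcal L\otimes\mathcal L_P^{-1}$. Its prime-to-$p$ part is the Kummer sheaf of a unit congruent to 1 modulo $\mathfrak m_E$. That part extends to $B$ and is trivial on the special fibre. Its $p$-primary part is the Kummer sheaf of $(1+\lambda H)^{1/p^k}$, for a faithful character of $\mu_{p^k}$.

Consider the polynomial
$$\Phi(W)=\frac{(1+\pi W)^{p^k}-1}{\lambda}.$$
With $v_p(p)=1$, the coefficient of $W^i$ has valuation $\frac{i-1}{p-1}-v_p(i)$. This is nonnegative, and is zero only for $i=1,p$. Since $\pi^{p-1}/p\equiv-1$, we get $\Phi(W)\equiv W-W^p$.

Let $R$ be the completed local ring of $B$ at the generic point of the special fibre. Let $R'/R$ be the unramified cyclic extension of degree $p$ with residue extension $W-W^p=\bar H$. By Hensel's lemma, $\Phi(W)=H$ has a root $W$ generating $R'$. Then $1+\pi W$ is a $p^k$-th root of $1+\lambda H$. So the Kummer character factors faithfully through $\operatorname{Gal}(R'/R)$.

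By purity of the branch locus, $\mathcal M$ extends to a lisse sheaf on $B$. Its restriction to the special fibre is an Artin–Schreier sheaf of $\bar\alpha S^e+\bar\beta T^2$, for a nontrivial additive character.

Since $B$ is smooth, the nearby cycle complex $R\Psi\mathcal M$ is this restriction. Let $\bar s$ be the geometric closed point of $\operatorname{Spec}\mathcal O_E$. The specialization maps [SGA7, Exposé XIII, §2.1] give $G_E$-equivariant maps
$$H^2_c(B_{\bar s},\mathcal M)\to H^2_c(B_{\bar E},\mathcal M)\to H^2(B_{\bar E},\mathcal M)\to H^2(B_{\bar s},\mathcal M).$$
Their composite is the map that forgets supports. Indeed, for a compactification $j$ of $B$, it is induced by a morphism $j_!R\Psi\mathcal M\to Rj_*R\Psi\mathcal M$ that is the identity on $B_{\bar s}$.

On $\mathbb A^1$, the Artin–Schreier sheaf of $\bar\alpha S^e$ is totally wildly ramified at infinity. So $H^1_c\to H^1$ is an isomorphism of spaces of dimension $e-1$, pure of weight 1, and the other cohomology groups vanish. The same applies to $\bar\beta T^2$. By the Künneth formula, the composite above is an isomorphism of nonzero unramified representations, pure of weight 2. Its first arrow is therefore injective. This proves (1).

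(2) The system $\eta(a,b)$ is potentially modular. If $\sigma$ is reducible, it is even modular. Otherwise take a large prime $q$ as in Lemma 3.4. Then $\eta_q$ is totally odd, regular, potentially diagonalizable, and residually irreducible on $G_{F(\zeta_q)}$, so [BGGT, Theorem C] applies.

Thus, over a finite extension of $K_N$, all the $\sigma_\ell$ agree with the representations of a single Hilbert newform $f$. Local–global compatibility holds for $f$ at all finite places, including those above $\ell$ [Sk].

If $\sigma_p$ were not potentially crystalline at $v$, then $f$ would be special at a corresponding place. Take $\ell\ne p$ and a sufficiently large local field, with residue cardinality $Q$. A Frobenius lift on $\sigma_\ell$ would have eigenvalues with ratio $Q$ and with product of absolute value $Q^2$. Their weights would be 1 and 3. This contradicts (1). ∎

### The critical points

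On $U_{\mathbb Q}$, the equations for a critical point of $h_d$ are
$$d(1-x)=x(1-xy),\qquad1-y=y(1-xy).$$
With $z=1-xy$, they become
$$x=1-z^2,\qquad y=\frac1{1+z},\qquad z^2+dz-1=0.$$
The critical scheme is thus reduced. It consists of two nondegenerate critical points $P_1,P_2$, which are conjugate and defined over $\mathbb Q(\sqrt{d^2+4})$.

At these points $u=(1-z)/(1+z)$ and $w=-z^2$. The two values of $z$ are $z_1\in(0,1)$ and $-1/z_1$. Hence $|h_d(P_1)|<1<|h_d(P_2)|$, and
$$\nu=h_d(P_1)/h_d(P_2)$$
is not a root of unity.

**Proposition 5.2.** *Fix $d\ge1$. For every sufficiently large prime $q$ inert in $\mathbb Q(\sqrt{d^2+4})$, there is $j\ge1$ with the following property. Let $n\mid q-1$ and $N=nq^j$. Let $(a,b)$ be a pair killed by $N$ whose $q$-primary part is $(d/q^j,1/q^j)$. Then:*

1. *$\sigma_q(a,b)$ is potentially crystalline above $q$;*
2. *$\bar\sigma_5(a,b)$ has adequate image on $G_{K_N}$.*

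*Proof.* Let $\mathbb Q_{q^2}$ be the unramified quadratic extension of $\mathbb Q_q$, with ring of integers $\mathbb Z_{q^2}$. Take $q\ge7$ so large that $P_i\in U(\mathbb Z_{q^2})$ and the Hessian determinants of $h_d$ at the $P_i$ are units. Since $\nu$ is not a root of unity, we can write
$$\nu=\zeta\,\nu_0^{\,q^{j-1}},\qquad\zeta^{q^2-1}=1,\qquad v_q(\nu_0-1)=1.$$
This defines $j$.

The completion of $K_N$ at any place above $q$ is $E_0=\mathbb Q_q(\zeta_{q^j})$. Put $\lambda=q^j(\zeta_q-1)$ and $E=E_0\mathbb Q_{q^2}(\sqrt\lambda)$. This is a tame extension of $E_0$. Choose $A_i\in\mathrm{GL}_2(\mathbb Z_{q^2})$ diagonalizing the Hessian at $P_i$. Lemma 5.1 applies with $P=P_i$, $A=\sqrt\lambda A_i$ and $e=2$. This proves (1).

Let $I^{\rm w}$ be the common wild inertia group of $E$ and $E_0$. Lemma 5.1 also shows that $\sigma_5|_{I^{\rm w}}$ contains both characters $\theta_i=\mathcal L_{P_i}|_{I^{\rm w}}$.

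Their ratio is the Kummer character of $\nu^{1/q^j}$. On inertia, this character cuts out the extension generated by $\nu_0^{1/q}$. Now $\nu_0$ is not a $q$-th power in $\mathbb Q_q^{\rm nr}$, and $\zeta_q\notin\mathbb Q_q^{\rm nr}$. So $\mathbb Q_q^{\rm nr}(\nu_0^{1/q})$ is a non-Galois extension of degree $q$. It cannot lie in the abelian extension $\mathbb Q_q^{\rm nr}(\zeta_{q^j})$. Hence $\theta_1/\theta_2$ has order $q$, and $\sigma_5|_{I^{\rm w}}=\theta_1\oplus\theta_2$. The ratio still has order $q$ modulo 5.

The residue field of $E_0$ is $\mathbb F_q$. So some element of $G_{E_0}$ exchanges $P_1$ and $P_2$, and therefore conjugates $\theta_1$ to $\theta_2$. It follows that $\bar\sigma_5|_{G_{E_0}}$ is irreducible. The order of its projective image is divisible by $q\ge7$. Now (Q2) gives (2). ∎

For $d=1$ the two critical points collide modulo 5, so this case needs a separate calculation.

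**Proposition 5.3.** *If the 5-primary part of $(a,b)$ is $(c,c)$ with $c\ne0$, then $\sigma_5(a,b)$ is potentially crystalline above 5.*

*Proof.* Let $c$ have order $5^k$. Take $d=1$, so that $h_d=g$. Take $P=(z,z)\in U(\mathbb Z[z])$, where $z^2+z=1$ and $\sqrt5=2z+1$. Write
$$\frac{g(z+s+t,\ z+s-t)}{g(P)}=1+\sum_{i+j\ge2}c_{ij}s^it^j,\qquad c_{ij}\in\mathbb Z[z].$$
Only even $j$ occur, because $g$ is symmetric in $x$ and $y$.

For $s=0$, the left side is $(1-t^2/z^2)(1-t^2/z^4)/(1+t^2/z)$. So $c_{02}=-z^{-5}$, which is a unit.

For $t=0$ and $x=z+s$, its logarithmic derivative is
$$\frac{2(1-x-x^2)}{x(1-x^2)}=-\frac{2s(\sqrt5+s)}{x(1-x^2)}.$$
So $c_{20}=-\sqrt5\,z^{-2}$ and $3c_{30}\equiv-2z^{-2}\pmod{\sqrt5}$. Thus $v_5(c_{20})=1/2$ and $v_5(c_{30})=0$.

Put $m=v_5(\lambda)=k+1/4$. Over a sufficiently large local field $E$, substitute $s=\varpi_1S$ and $t=\varpi_2T$, where
$$v_5(\varpi_2)=\frac m2,\qquad v_5(\varpi_1)=\begin{cases}5/12&\text{if }k=1,\\ m/2-1/4&\text{if }k\ge2.\end{cases}$$
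The coefficient of $T^2$ has valuation $m$. The coefficients of $S^2$ and $S^3$ behave as follows.

- If $k=1$, that of $S^3$ has valuation $5/4=m$, and that of $S^2$ has valuation $4/3>m$.
- If $k\ge2$, that of $S^2$ has valuation $m$, and that of $S^3$ has valuation $3m/2-3/4>m$.

Every other monomial that occurs is a proper multiple of $S^3$ or $T^2$, so its coefficient has valuation greater than $m$. Lemma 5.1 applies, with $e=3$ if $k=1$ and $e=2$ otherwise. ∎

## 6. Proof of Theorem 1

**Proposition 6.1.** *If $a$ has order $n\ge3$, then $(a,a)$ is modular.*

*Proof.* Write $n=5^km$ with $5\nmid m$. We may assume that $\sigma(a,a)$ is irreducible on $G_{K_n}$, since the reducible case was settled in §3.

**Case 1: $m\nmid4$ and $k=0$.** This is Proposition 4.1.

**Case 2: $m\nmid4$ and $k\ge1$.** Let $a_0$ be the prime-to-5 part of $a$. By Proposition 4.1, $(a_0,a_0)$ is modular and $\sigma(a_0,a_0)$ is irreducible on $G_{K_m}$.

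Choose $d\ge1$ with $\sqrt{d^2+4}\notin K_n$. For example, take a prime congruent to 1 modulo 4 and not dividing $n$, and choose $d$ so that this prime divides $d^2+4$ exactly once.

The primes $q\equiv1\pmod n$ that are inert in $\mathbb Q(\sqrt{d^2+4})$ have positive density. Choose one that is large enough for Proposition 5.2 and lies in the density one sets of Lemma 3.4 for $(a_0,a_0)$ over $K_m$ and for $(a,a)$ over $K_n$. Let $j$ be given by Proposition 5.2. Put
$$\mathbf y=(d/q^j,1/q^j),\qquad \mathbf x_0=(a_0,a_0),\quad \mathbf x_1=\mathbf x_0+\mathbf y,\quad \mathbf x_2=(a,a)+\mathbf y,\quad \mathbf x_3=(a,a).$$
Each $\mathbf x_i$ has nonzero entries. We apply Proposition 3.3 three times.

*From $\mathbf x_0$ to $\mathbf x_1$, with $p=q$ and $N=mq^j$.* The reduction $\bar\sigma_q(\mathbf x_1)\cong\bar\sigma_q(\mathbf x_0)$ has adequate image on $G_{K_N}$ by the choice of $q$. The representation $\sigma_q(\mathbf x_1)$ is potentially crystalline by Proposition 5.2(1). So $\mathbf x_1$ is modular.

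*From $\mathbf x_1$ to $\mathbf x_2$, with $p=5$ and $N=nq^j$.* Here $\zeta_5\in K_N$, and $\bar\sigma_5(\mathbf x_2)$ has adequate image on $G_{K_N}$ by Proposition 5.2(2). The representation $\sigma_5(\mathbf x_2)$ is potentially crystalline by Proposition 5.3. So $\mathbf x_2$ is modular.

*From $\mathbf x_2$ to $\mathbf x_3$, with $p=q$ and $N=nq^j$.* The reduction $\bar\sigma_q(\mathbf x_3)$ has adequate image on $G_{K_N}$ by the choice of $q$. The representation $\sigma_q(\mathbf x_3)$ is crystalline because $q\nmid n$. So $\mathbf x_3=(a,a)$ is modular.

**Case 3: $m\mid4$.** Choose a prime $q\ge7$ in the density one set of Lemma 3.4 for $(a,a)$. The element $a'=a+1/q$ has order $nq$, so $(a',a')$ is modular by Case 1 or Case 2. Since $\sigma_q(a,a)$ is crystalline, Proposition 3.3 with $p=q$ and $N=nq$ shows that $(a,a)$ is modular. ∎

Now take $a=1/n$ and $N=n$. For a fixed $\ell$, Proposition 6.1 gives $\eta_\ell(a,a)\cong\rho_{f_n,\ell}$ for a cuspidal Hilbert newform $f_n$ over $F_n$. It has parallel weight 3, because the Hodge–Tate weights are $\{0,2\}$. By Lemma 3.2,
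$$\sigma_\ell(a,a)\cong\rho_{f_n,\ell}|_{G_{K_n}}\otimes\psi_n$$
with $\psi_n$ of finite order. By (1), the same isomorphism holds for every $\ell$. Together with (2), this proves the first assertion of Theorem 1.

Let $\Pi$ be the base change of $f_n$ to $K_n$, twisted by $\psi_n$. The extension $K_n/\mathbb Q$ is a tower of cyclic extensions of prime degree. Automorphic induction [AC] of $\Pi$ along this tower gives an isobaric representation of $\mathrm{GL}_{2\varphi(n)}(\mathbb A_{\mathbb Q})$ corresponding to $\rho^{\rm new}_{n,\ell}$.

The $L$-function of $\rho^{\rm new}_{n,\ell}$ is that of $\Pi$. If $\Pi$ is cuspidal, it is entire. Otherwise it is the product of the $L$-functions of two Hecke characters, each pure of weight 2 with Hodge–Tate weights in $\{0,2\}$. Neither is a power of the norm, so the product is again entire.

For $n=2$, the representation is attached to a classical cusp form of weight 3 [SB]. Summing over the divisors of $n$ gives the assertions for $\rho_{n,\ell}$. ∎
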